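\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{examples}[equation]{Examples}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\rH}{\widetilde{\operatorname{H}}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\PT}{\operatorname{PT}}
\newcommand{\Hin}{\operatorname{Hin}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
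\newcommand{\Xcal}{\mathcal{X}}

\begin{document}

\title[Not 3-edge-connected and not 3-connected graphs]
{The complexes of not 3-edge-connected and not 3-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complex of graphs on $n\ge 4$ vertices that are not $3$-edge-connected is homotopy equivalent to a wedge of spheres of dimension $2n-4$, and we count the spheres. We also identify the homology of the complex of not $3$-connected graphs as an integral representation of the symmetric group. This gives the characters of the homology of both complexes, and some information about fixed points and orbit spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_n^k$ be the simplicial complex whose faces are the edge sets of the graphs on $\{1,\ldots,n\}$ that are not $k$-connected. Let $\Lambda_n^k$ be defined in the same way from the graphs that are not $k$-edge-connected. The symmetric group $\Sigma_n$ acts on both. For $k=1$ the two complexes coincide, and they have the homotopy type of the partition complex, a wedge of $(n-1)!$ spheres of dimension $n-3$.

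For $k=2$ both complexes have been studied in detail. Answering a question of Vassiliev, Babson, Bj\"orner, Linusson, Shareshian and Welker~\cite{bblsw}, and independently Turchin~\cite{turchin}, showed that $\Delta_n^2$ is equivalent to a wedge of $(n-2)!$ spheres of dimension $2n-5$. The character of its homology was found in~\cite{bblsw}. The homology of $\Lambda_n^2$ was studied by Jonsson, who found that it is spread over several degrees; see~\cite{jonssonbook} and~\cite[Section 4.5]{wachs}. For $k=3$, Jonsson~\cite{jonsson} proved that
\begin{equation}\label{eq: jonsson}
\Delta_n^3\simeq \bigvee_{r_n} S^{2n-4},\qquad r_n=\frac{(n-3)\,(n-2)!}{2}.
\end{equation}
Two problems for $k=3$ have, to our knowledge, remained open: to find the homotopy type of $\Lambda_n^3$, and to find the action of $\Sigma_n$ on the homology of $\Delta_n^3$. We solve both, and the solution of the first is expressed in terms of the second.

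The statements require two definitions. For a set $V$ with $n\ge 4$ elements, let $\Cyc(V)$ be the abelian group generated by the orderings $[v_1,\ldots,v_n]$ of $V$, subject to
\[
[v_1,\ldots,v_n]=[v_2,\ldots,v_n,v_1]=(-1)^n[v_n,\ldots,v_1].
\]
It is free of rank $(n-1)!/2$. Define a homomorphism from $\Cyc(V)$ to the field of rational functions in the variables $x_v$, $v\in V$, by
\[
\PT[v_1,\ldots,v_n]=\frac{1}{(x_{v_1}-x_{v_2})(x_{v_2}-x_{v_3})\cdots(x_{v_n}-x_{v_1})}.
\]
Let $R(V)$ be the kernel of $\PT$. We write $\Cyc_n$ and $R_n$ when $V=\{1,\ldots,n\}$. Next, a \emph{hypertree} on $V$ is a collection $\Tcal$ of subsets of $V$, each with at least two elements, such that the bipartite incidence graph on $V\amalg\Tcal$ is a tree.

\begin{theorem}\label{thm: edge}
Let $n\ge 4$. The complex $\Lambda_n^3$ is homotopy equivalent to a wedge of $e_n$ spheres of dimension $2n-4$, where
\[
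e_n=\frac{(n-1)!}{n}\,[y^{n-1}]\;(1-y)^n\exp\left(\frac{n\,y\,(2-y)}{2(1-y)}\right).
\]
The group $\rH_{2n-4}(\Lambda_n^3)$ has a filtration by $\ZZ[\Sigma_n]$-submodules whose associated graded module is
\begin{equation}\label{eq: hypertrees}
\bigoplus_{\Tcal}\ \bigotimes_{B\in\Tcal} R(B).
\end{equation}
The sum is over the hypertrees on $\{1,\ldots,n\}$ all of whose members have at least four elements.
\end{theorem}

Here $[y^{n-1}]$ denotes the coefficient of $y^{n-1}$. The group $\Sigma_n$ acts on~\eqref{eq: hypertrees} by relabeling, with no additional signs.

For the second theorem, write $\ch$ for the Frobenius characteristic and $p_d$ for the power sums. Let $\ell_n=\frac1n\sum_{d|n}\mu(d)p_d^{n/d}$ be the characteristic of the Lie representation, and let $\varphi$ be Euler's function.

\begin{theorem}\label{thm: vertex}
Let $n\ge 4$.
\begin{enumerate}
\item The complex $\Delta_n^3$ has a $\Sigma_n$-equivariant deformation retract that is obtained from $\Delta_n^2$ by attaching one cell of dimension $2n-4$ for each Hamiltonian cycle on $\{1,\ldots,n\}$. The group permutes the cells as it permutes the cycles.
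\item There is an isomorphism of $\ZZ[\Sigma_n]$-modules $\rH_{2n-4}(\Delta_n^3)\cong R_n$.
\item The characteristic of this module is
\[
\ch R_n=\frac1{2n}\sum_{d|n}\varphi(d)p_d^{n/d}+\rho_n-p_1\ell_{n-1}+\ell_n,
\]
where $\rho_n=-\frac12p_1p_2^{(n-1)/2}$ if $n$ is odd, and $\rho_n=\frac14\bigl(p_1^2p_2^{n/2-1}+p_2^{n/2}\bigr)$ if $n$ is even.
\end{enumerate}
\end{theorem}

The character of the homology of $\Lambda_n^3$ follows from the two theorems. It is recorded in Corollary~\ref{cor: edge character}.

\begin{examples}
The numbers of spheres begin as follows.
\[
\begin{array}{c|rrrrrrr}
n&4&5&6&7&8&9&10\\ \hline
r_n&1&6&36&240&1800&15120&141120\\
e_n&1&6&36&310&3480&44604&642880
\end{array}
\]
For $n\le 6$ only the hypertree with one member occurs in~\eqref{eq: hypertrees}. For $n=7$ there are $70$ more. They account for the graphs made of two copies of $K_4$ with a common vertex, which are $3$-edge-connected but not $2$-connected. In terms of Schur functions,
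\[
\ch R_4=s_4,\qquad \ch R_5=s_{311},\qquad \ch R_6=s_6+s_{42}+s_{321}+s_{222}+s_{21111}.
\]
\end{examples}

Both theorems come from a single collapse. We single out certain pairs of vertices in a $2$-connected graph, which we call hinges. An edge can be added or deleted at any hinge without changing the set of hinges, and without affecting $3$-edge-connectivity. No ordering of the vertices is involved, so the resulting collapse is equivariant. The graphs without hinges are the $3$-connected graphs and the dissections of polygons. We get a new proof of~\eqref{eq: jonsson} along the way, and we do not use Jonsson's theorem.

Several ingredients come from earlier work. Hinges are closely related to the virtual edges in Tutte's decomposition of a $2$-connected graph~\cite{tutte}, though we will not need that decomposition. Walsh~\cite{walsh} used it to relate the cycle indices of $2$-connected and $3$-connected graphs; identities of that kind see the equivariant Euler characteristic, but not the integral homology. Willwacher~\cite{willwacher} used it to reduce Kontsevich's graph complex to $3$-connected graphs, for a differential that contracts edges instead of deleting them. Sums over the triangulations of a polygon already appear as cycles for $\Delta_n^2$ in the work of Shareshian~\cite{shareshian}; see also~\cite{jonssonbook}. The functions $\PT[v_1,\ldots,v_n]$ are known to physicists as Parke--Taylor factors, and the linear relations among them as Kleiss--Kuijf relations~\cite{kk}.

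Theorem~\ref{thm: vertex} has consequences for fixed points and orbit spaces. For example, $\Delta_n^3/\Sigma_n$ has the rational homology of $S^{2n-4}$ if $n$ is even, and of a point if $n$ is odd. Corollary~\ref{cor: orbits} gives the answer for all Young subgroups. We do not determine $\Lambda_n^k$ for $k\ge 4$. We do show that it need not be a wedge of spheres of one dimension when $k$ is $4$ or $5$.

\subsubsection*{Organization of the paper}
Section~\ref{sec: prelim} fixes notation and states the known results that we use. Section~\ref{sec: hinges} contains the graph theory, and Section~\ref{sec: collapse} turns it into two equivariant deformation retractions. In Section~\ref{sec: functions} we compute the boundary map of the cells in Theorem~\ref{thm: vertex}. The main theorems are proved in Section~\ref{sec: proofs}. Section~\ref{sec: applications} treats fixed points and orbit spaces, and Section~\ref{sec: higher} treats $k=4,5$.

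\section{Preliminaries}\label{sec: prelim}

\subsection{Graphs}
All graphs are finite and simple. A graph on a given vertex set is identified with its set of edges. We write $uv$ for the pair $\{u,v\}$, whether or not it is an edge. The graphs $G\cup uv$ and $G\setminus uv$ have the same vertices as $G$, and one of them equals $G$. For a set $X$ of vertices, $G-X$ is the result of deleting $X$ and the incident edges.

A graph is \emph{$k$-connected} if it has more than $k$ vertices and $G-X$ is connected whenever $|X|<k$. It is \emph{$k$-edge-connected} if at least $k$ edges leave every nonempty proper set of vertices. The first property implies the second. Paths from $u$ to $v$ are \emph{independent} if no two of them share an interior vertex. By Menger's theorem, nonadjacent vertices are joined by $k$ independent paths if and only if they cannot be separated by deleting fewer than $k$ other vertices. In a $k$-connected graph, any two vertices are joined by $k$ independent paths.

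\subsection{Chain complexes of graphs}
We do not distinguish a simplicial complex from its geometric realization. Homology has integer coefficients unless we say otherwise.

Suppose that $L\subset K$ are simplicial complexes of graphs, and let $\Xcal=K\setminus L$. We write $C_*(\Xcal)$ for the relative chain complex of $(K,L)$, \emph{graded by the number of edges}. It is generated by the products $a_1\wedge\cdots\wedge a_j$ with $\{a_1,\ldots,a_j\}\in\Xcal$. The differential is the alternating sum of the deletions of one edge, and terms outside $\Xcal$ are discarded. This complex depends only on $\Xcal$. Its homology is denoted $\HH_*(\Xcal)$. If $K$ is the simplex of all graphs, then
\begin{equation}\label{eq: shift}
\HH_j(\Xcal)\cong\rH_{j-2}(L),
\end{equation}
naturally with respect to relabeling of the vertices.

Let $\Ccal^k(V)$ be the family of $k$-connected graphs on $V$, and let $\Ecal(V)$ be the family of $3$-edge-connected graphs on $V$. We write $\Ccal^k_n$ and $\Ecal_n$ when $V=\{1,\ldots,n\}$. The next theorem restates Proposition 2.1 and Theorems 3.1 and 4.1 of~\cite{bblsw} by means of~\eqref{eq: shift}.

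\begin{theorem}\label{thm: known}
Let $n\ge 3$.
\begin{enumerate}
\item $\HH_*(\Ccal^1_n)$ is concentrated in degree $n-1$, where it is free of rank $(n-1)!$.
\item $\HH_*(\Ccal^2_n)$ is concentrated in degree $2n-3$, where it is free of rank $(n-2)!$ and has characteristic $p_1\ell_{n-1}-\ell_n$.
\end{enumerate}
\end{theorem}

\subsection{Equivariant collapses}
For faces $A\subset B$ of a simplicial complex, the \emph{interval} $[A,B]$ is the set of faces between $A$ and $B$. The following is a simple case of equivariant discrete Morse theory; compare~\cite{freij}.

\begin{lemma}\label{lem: intervals}
Let a group $\Gamma$ act on a finite simplicial complex $K$, preserving a nonempty subcomplex $L$. Suppose that $K\setminus L$ has a $\Gamma$-invariant partition into intervals $[A,B]$ with $A\ne B$. Suppose also that $h$ is a $\Gamma$-invariant function from $K\setminus L$ to a linearly ordered set, that $h$ is constant on each interval, and that $h(G')<h(G)$ whenever $G'\subset G$ lie in different intervals. Then $L$ is a $\Gamma$-equivariant deformation retract of $K$.
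\end{lemma}

\begin{proof}
Let $t$ be the largest value of $h$. Removing the faces with $h=t$ leaves a subcomplex $K'$ containing $L$. By induction, it suffices to deform $K$ onto $K'$.

Let $[A,B]$ be one of the removed intervals. The face $A$ is nonempty, since it is not in $L$. By the assumption on $h$, every face of $K$ that contains $A$ lies in $[A,B]$, and every face of $B$ that does not contain $A$ lies in $K'$. For a point $x$ of the simplex $B$ with barycentric coordinates $x_a$, put $m(x)=\min_{a\in A}x_a$. Consider the homotopy
\[
(x,s)\mapsto x+s\,m(x)\left(\frac{|A|}{|B\setminus A|}\,\mathbf 1_{B\setminus A}-\mathbf 1_A\right),\qquad 0\le s\le 1,
\]
where $\mathbf 1$ denotes an indicator vector. It deforms $B$ onto the set $\{m=0\}=B\cap K'$, and it is stationary on that set. These homotopies, together with the constant homotopy on $K'$, define a deformation retraction of $K$. It involves no choices, so it commutes with $\Gamma$.
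\end{proof}

\section{Hinges}\label{sec: hinges}

Let $G$ be a $2$-connected graph. A pair $uv$ is \emph{separating} if $G-\{u,v\}$ is disconnected. In that case each component $C$ of $G-\{u,v\}$ contains a neighbor of $u$ and a neighbor of $v$, since $G$ has no cut vertex. So there is a path from $u$ to $v$ whose interior is nonempty and lies in $C$. We call it a path \emph{through} $C$.

\begin{definition}
A \emph{hinge} of $G$ is a separating pair $uv$ such that $G\setminus uv$ contains three independent paths from $u$ to $v$. The set of hinges is denoted $\Hin(G)$.
\end{definition}

A hinge may or may not be an edge of $G$.

\begin{lemma}\label{lem: toggle}
Let $uv$ be a hinge of a $2$-connected graph $G$. Put $G^-=G\setminus uv$ and $G^+=G\cup uv$.
\begin{enumerate}
\item If $|X|\le 2$, then the components of $G^--X$ and of $G^+-X$ have the same vertex sets. In particular, both graphs are $2$-connected, and they have the same separating pairs.
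\item $\Hin(G^-)=\Hin(G^+)$.
\item $G^-$ is $3$-edge-connected if and only if $G^+$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix three independent paths from $u$ to $v$ in $G^-$, and let $\Theta$ be their union.

(1) If $X$ contains $u$ or $v$, then $G^--X=G^+-X$. Otherwise $X$ misses one of the three paths, so $u$ and $v$ are already in one component of $G^--X$.

(2) The pair $uv$ is a hinge of both graphs. Let $ab$ be any other separating pair, and put $F=G^-\setminus ab$. We claim that $F$ contains three independent paths from $u$ to $v$.

This is clear unless $ab$ is an edge of one of the three chosen paths. In that case at most one of $a,b$ belongs to $\{u,v\}$, and $\Theta-\{a,b\}$ is connected. Since $ab$ is separating, some component of $G^--\{a,b\}$ is disjoint from $\Theta$. Replace the edge $ab$ by a path through that component. This proves the claim.

By the claim and the argument for (1), $F-X$ and $(F\cup uv)-X$ have the same components whenever $|X|\le2$. The vertices $a$ and $b$ are nonadjacent in $F$ and in $F\cup uv$. By Menger's theorem, they are joined by three independent paths in $F=G^-\setminus ab$ if and only if they are so joined in $F\cup uv=G^+\setminus ab$.

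(3) If a set of vertices contains exactly one of $u$ and $v$, then three edges of $\Theta$ leave it. Any other set is left by the same edges in $G^-$ as in $G^+$.
\end{proof}

We now describe the graphs without hinges. A \emph{dissection} is a graph consisting of a Hamiltonian cycle $Z$, whose edges we call sides, and a set of pairwise noncrossing chords of $Z$. A maximal dissection is a \emph{triangulation}. On $n$ vertices it has $2n-3$ edges and $n-2$ triangles.

\begin{lemma}\label{lem: dissections}
Let $G$ be a dissection with cycle $Z$.
\begin{enumerate}
\item $G$ is $2$-connected and is not $3$-edge-connected.
\item The chords are exactly the edges of $G$ that are separating pairs. In particular, $G$ determines $Z$.
\item A spanning subgraph of $G$ is $2$-connected if and only if it contains $Z$.
\item $G$ has no hinge.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $G$ is Hamiltonian and every triangulation has a vertex of degree two. Deleting the ends of a side leaves a connected graph. Deleting the ends of a chord leaves two arcs of $Z$ with no edge between them. This proves (2).

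Let $uv$ be an edge of a triangulation. It lies in one triangle if it is a side, and in two if it is a chord. Since edges do not cross, every other path from $u$ to $v$ meets the third vertex of one of these triangles. Thus deleting a side creates a cut vertex, which proves (3). If $uv$ is a separating pair of $G$, then no chord of $G$ crosses $uv$, so $G\cup uv$ extends to a triangulation. Two vertices therefore meet all paths from $u$ to $v$ in $G\setminus uv$. This proves (4).
\end{proof}

\begin{proposition}\label{prop: no hinge}
A $2$-connected graph has no hinge if and only if it is $3$-connected or a dissection.
\end{proposition}

\begin{proof}
A $3$-connected graph has no separating pair, and dissections are covered by Lemma~\ref{lem: dissections}. For the converse we use induction on the number of vertices. The only $2$-connected graph on three vertices is the triangle, which is a dissection.

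Suppose that $G$ has at least four vertices, has no hinge, and is not $3$-connected. Choose a separating pair $uv$. As it is not a hinge, $G-\{u,v\}$ has exactly two components $C_1$ and $C_2$. Let $G_i$ be the graph induced on $C_i\cup\{u,v\}$, with the edge $uv$ added. A path in $G$ between vertices of $G_i$ gives a path in $G_i$, once an excursion through the other component is replaced by $uv$. Hence $G_i$ is $2$-connected.

The graph $G_1$ has no hinge. Indeed, let $ab$ be one. Then $ab\ne uv$, because $C_1$ is connected. Since $u$ and $v$ are adjacent in $G_1$, some component of $G_1-\{a,b\}$ contains neither of them. It is also a component of $G-\{a,b\}$, and it misses $C_2$. So $ab$ is separating in $G$. Of three independent paths from $a$ to $b$ in $G_1\setminus ab$, at most one uses $uv$, and we may replace that edge by a path through $C_2$. Thus $ab$ is a hinge of $G$, a contradiction.

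Nor is $G_1$ $3$-connected. Otherwise $G_1\setminus uv$ would contain two independent paths from $u$ to $v$, and a path through $C_2$ would make $uv$ a hinge of $G$.

By induction $G_1$ is a dissection, and by symmetry so is $G_2$. The pair $uv$ does not separate $G_i$, so it is a side of $G_i$ by Lemma~\ref{lem: dissections}(2). Gluing the two polygons along this side shows that $G\cup uv$ is a dissection in which $uv$ is a chord. Therefore $G$ is a dissection.
\end{proof}

\section{The collapse}\label{sec: collapse}

From now on $n\ge 4$. Let $\Dcal_n$ be the family of dissections on $\{1,\ldots,n\}$. By Lemma~\ref{lem: dissections}, we have inclusions of $\Sigma_n$-invariant simplicial complexes
\[
\Delta_n^2\ \subset\ \Delta_n^2\cup\Dcal_n\ \subset\ \Delta_n^2\cup\Lambda_n^3\ \subset\ \Delta_n^3.
\]

\begin{proposition}\label{prop: collapse}
Both $\Delta_n^2\cup\Dcal_n$ and $\Delta_n^2\cup\Lambda_n^3$ are $\Sigma_n$-equivariant deformation retracts of $\Delta_n^3$.
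\end{proposition}

\begin{proof}
Let $L$ be either subcomplex, and put $\Xcal=\Delta_n^3\setminus L$. By Proposition~\ref{prop: no hinge}, in the first case $\Xcal$ consists of all $2$-connected graphs that have a hinge. In the second case it consists of those that are also $3$-edge-connected. For $G\in\Xcal$ put
\[
I(G)=[\,G\setminus\Hin(G),\ G\cup\Hin(G)\,].
\]
Apply Lemma~\ref{lem: toggle} to one hinge at a time. It shows that every graph in $I(G)$ belongs to $\Xcal$ and has the same hinges as $G$. The intervals $I(G)$ therefore form a $\Sigma_n$-invariant partition of $\Xcal$. Each has more than one element.

Let $c(G)$ be the sum, over all pairs $X$ of vertices, of the number of components of $G-X$. Define
\[
h(G)=\bigl(-c(G),\ |\Hin(G)|,\ |G\setminus\Hin(G)|\bigr)\in\ZZ^3,
\]
and order $\ZZ^3$ lexicographically. This function is $\Sigma_n$-invariant. By Lemma~\ref{lem: toggle} it is constant on each interval.

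Suppose that $G'\subset G$ belong to $\Xcal$. Then $c(G')\ge c(G)$. If equality holds, the two graphs have the same separating pairs, and so $\Hin(G')\subset\Hin(G)$. If these sets are also equal, then $G'\setminus\Hin(G')\subset G\setminus\Hin(G)$, with equality only when $I(G')=I(G)$. Thus $h(G')<h(G)$ unless $G'$ and $G$ lie in the same interval, and Lemma~\ref{lem: intervals} applies.
\end{proof}

Using~\eqref{eq: shift}, the second retraction gives the following.

\begin{corollary}\label{cor: one block}
If $|V|\ge4$, then $\HH_*(\Ccal^2(V)\cap\Ecal(V))\cong\HH_*(\Ccal^3(V))$, naturally with respect to bijections of $V$.
\end{corollary}

To describe the first retract, fix a Hamiltonian cycle $Z$. Let $A_Z$ be the simplicial complex of sets of pairwise noncrossing chords of $Z$. It is the boundary of the polytope dual to the associahedron, so it is a sphere of dimension $n-4$~\cite{lee}. Regard $Z$ as a simplex of dimension $n-1$. The join $Z*A_Z$ is the complex of all subgraphs of dissections with cycle $Z$. It is the cone on the $(2n-5)$-sphere $\partial Z*A_Z$. By Lemma~\ref{lem: dissections}(3), it meets $\Delta_n^2$ exactly in this sphere. Different cycles give balls with disjoint interiors, by Lemma~\ref{lem: dissections}(2). We have proved:

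\begin{lemma}\label{lem: cells}
The space $\Delta_n^2\cup\Dcal_n$ is obtained from $\Delta_n^2$ by attaching the $(2n-4)$-cells $Z*A_Z$, one for each Hamiltonian cycle $Z$.
\end{lemma}

\section{From Hamiltonian cycles to rational functions}\label{sec: functions}

By Lemma~\ref{lem: cells}, $\HH_*(\Dcal_n)$ is concentrated in degree $2n-3$, with one copy of $\ZZ$ for each Hamiltonian cycle. In this section we compute the map
\[
\phi\colon\HH_{2n-3}(\Dcal_n)\longrightarrow\HH_{2n-3}(\Ccal_n^2)
\]
induced by inclusion. We begin by orienting the cells. The rule is the familiar orientation of a planar trivalent tree, as in~\cite{kontsevich}.

Choose a direction on the cycle $Z$, and let $T$ be a triangulation of $Z$. The three edges of each triangle of $T$ acquire a cyclic order. Choose an edge $r$ of $T$ as a root. The \emph{near edge} of a triangle is $r$ if the triangle contains $r$, and otherwise it is the edge that separates the triangle from $r$. For a triangle $t$, let $a_t,b_t,c_t$ be its edges in cyclic order, starting with the near edge. Every edge other than $r$ occurs exactly once among the $b_t$ and $c_t$. Put
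\[
o(T)=r\wedge\bigwedge_t\,(b_t\wedge c_t).
\]
The factors $b_t\wedge c_t$ commute, so their order is irrelevant. The choice of root is irrelevant too. Moving it from $a$ to $b$ within a triangle with edges $a,b,c$ replaces $a\wedge b\wedge c$ by $b\wedge c\wedge a$, and leaves the other factors alone. Reversing the direction of $Z$ multiplies $o(T)$ by $(-1)^{n-2}$.

\begin{lemma}\label{lem: cyc}
Send $[v_1,\ldots,v_n]$ to the sum of $o(T)$ over the triangulations of the directed cycle $v_1,\ldots,v_n$. This defines an isomorphism of $\ZZ[\Sigma_n]$-modules $\Cyc_n\cong\HH_{2n-3}(\Dcal_n)$.
\end{lemma}

\begin{proof}
We check that the sum is a cycle. Deleting a side gives zero in $C_*(\Dcal_n)$. Deleting a chord leaves a dissection with one quadrilateral, and this dissection lies in exactly two triangulations. Let $a,b,c,d$ be the edges of the quadrilateral in cyclic order, and take $a$ as the root. The two triangulations are oriented as
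\[
a\wedge b\wedge f\wedge c\wedge d\wedge\omega
\qquad\text{and}\qquad
a\wedge f'\wedge d\wedge b\wedge c\wedge\omega,
\]
where $f,f'$ are the diagonals and $\omega$ comes from the other triangles. Deleting $f$ gives $a\wedge b\wedge c\wedge d\wedge\omega$, and deleting $f'$ gives its negative.

The cycle lies in the top degree and has coefficients $\pm1$, so it generates the copy of $\ZZ$ belonging to its Hamiltonian cycle. By the remarks above, these generators satisfy the defining relations of $\Cyc_n$. The construction commutes with relabeling.
\end{proof}

From here on we identify the source of $\phi$ with $\Cyc_n$. We will compare its target with the homology of connected graphs on $m=n-1$ vertices. The group $\HH_{m-1}(\Ccal^1_m)$ is generated by oriented spanning trees, with one relation for each connected graph having exactly one cycle. For a permutation $\sigma=(\sigma_1,\ldots,\sigma_m)$, put
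\[
P_\sigma=\sigma_1\sigma_2\wedge\cdots\wedge\sigma_{m-1}\sigma_m,
\qquad
f_\sigma=\prod_{i=1}^{m-1}\frac1{y_{\sigma_i}-y_{\sigma_{i+1}}}.
\]
The next lemma is classical; see~\cite{arnold, vassiliev}. We include a proof in order to keep track of signs.

\begin{lemma}\label{lem: paths}
The paths $P_\sigma$ generate $\HH_{m-1}(\Ccal^1_m)$. There is an injective homomorphism $\psi\colon\HH_{m-1}(\Ccal^1_m)\to\QQ(y_1,\ldots,y_m)$ with $\psi(P_\sigma)=\sgn(\sigma)f_\sigma$.
\end{lemma}

\begin{proof}
Root a spanning tree at the vertex $1$. If some vertex has two children, join them by an edge. The boundary of the resulting graph expresses the tree as a signed sum of two other trees. In each of them the sum of the distances to the root is larger. It follows that the paths $P_\sigma$ with $\sigma_1=1$ generate.

Put $\Omega=\bigwedge_{i=1}^{m-1}d(y_i-y_{i+1})$. Permutations of the variables act on $\Omega$ by their sign. Replace each edge $ab$ of an oriented spanning tree by $d\log(y_a-y_b)$. The resulting form is a rational function times $\Omega$, and we let $\psi$ of the tree be that function. Then $\psi(P_\sigma)=\sgn(\sigma)f_\sigma$.

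To see that $\psi$ respects the relations, let $l_1,\ldots,l_s$ be the differences $y_a-y_b$ around a cycle, so that $\sum l_i=0$. The forms $(-1)^i\,dl_1\wedge\cdots\wedge\widehat{dl_i}\wedge\cdots\wedge dl_s$ are all equal to one form $\eta$. Hence
\[
\sum_i(-1)^i\,d\log l_1\wedge\cdots\wedge\widehat{d\log l_i}\wedge\cdots\wedge d\log l_s
=\frac{l_1+\cdots+l_s}{l_1\cdots l_s}\,\eta=0.
\]

For injectivity it suffices to show that the $f_\sigma$ with $\sigma_1=1$ are linearly independent. Such a function has a pole along $y_1=y_j$ only if $\sigma_2=j$. Its residue there is the function of the shorter path $j,\sigma_3,\ldots,\sigma_m$. Independence follows by induction on $m$.
\end{proof}

\begin{proposition}\label{prop: phi}
The map $\phi$ is surjective, and its kernel is $R_n$.
\end{proposition}

\begin{proof}
Let $\Vcal$ be the family of graphs $G$ in which $n$ is adjacent to all other vertices and $G-\{n\}$ is connected. It is contained in $\Ccal_n^2$ and is closed under adding edges. So discarding the graphs outside $\Vcal$ is a chain map $C_*(\Ccal^2_n)\to C_*(\Vcal)$. Multiplication on the right by $\{n,1\}\wedge\cdots\wedge\{n,m\}$ identifies $C_*(\Ccal_m^1)$ with $C_{*+m}(\Vcal)$. We obtain a homomorphism
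\[
\pi\colon\HH_{2n-3}(\Ccal_n^2)\longrightarrow\HH_{m-1}(\Ccal_m^1).
\]

The only triangulation of the cycle $\sigma_1,\ldots,\sigma_m,n$ that lies in $\Vcal$ is the fan with apex $n$. With root $n\sigma_1$, its orientation is
\[
n\sigma_1\wedge\bigwedge_{i=1}^{m-1}(\sigma_i\sigma_{i+1}\wedge n\sigma_{i+1}).
\]
Moving the edges at $n$ to the right and sorting them gives
\begin{equation}\label{eq: fan}
\pi\phi[\sigma_1,\ldots,\sigma_m,n]=\epsilon_n\sgn(\sigma)P_\sigma,
\end{equation}
where the sign $\epsilon_n$ depends only on $n$. By Lemma~\ref{lem: paths}, $\pi\phi$ is surjective. By Theorem~\ref{thm: known}, the source and target of $\pi$ are both free of rank $(n-2)!$. Hence $\pi$ is an isomorphism and $\phi$ is surjective.

The kernel of $\phi$ is now the kernel of $\psi\pi\phi$. By~\eqref{eq: fan}, this map sends $[\sigma_1,\ldots,\sigma_m,n]$ to $\epsilon_nf_\sigma$. Substitute the algebraically independent functions $y_i=1/(x_n-x_i)$. Then $y_i-y_j=(x_i-x_j)y_iy_j$, and so
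\[
\PT[\sigma_1,\ldots,\sigma_m,n]=-(y_1\cdots y_m)^2f_\sigma .
\]
The factor in front does not depend on $\sigma$. Thus $\phi$ and $\PT$ have the same kernel.
\end{proof}

\section{Proofs of the main theorems}\label{sec: proofs}

\begin{proof}[Proof of Theorem~\ref{thm: vertex}]
Part (1) follows from Proposition~\ref{prop: collapse} and Lemma~\ref{lem: cells}. Consider the exact sequence of complexes of $\ZZ[\Sigma_n]$-modules
\[
0\to C_*(\Ccal_n^2\setminus\Ccal_n^3)\to C_*(\Ccal_n^2)\to C_*(\Ccal_n^3)\to 0.
\]
By Proposition~\ref{prop: collapse}, the inclusion of $C_*(\Dcal_n)$ in the first term induces an isomorphism on homology. The first two terms therefore have homology only in degree $2n-3$, and the map between them is $\phi$. Proposition~\ref{prop: phi} gives
\begin{equation}\label{eq: three}
\HH_{2n-2}(\Ccal_n^3)\cong R_n,\qquad \HH_j(\Ccal_n^3)=0\quad\text{for } j\ne 2n-2.
\end{equation}
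Together with~\eqref{eq: shift}, this proves (2). It also shows that $R_n$ is free of rank $(n-1)!/2-(n-2)!=r_n$.

The module $\Cyc_n$ is induced from the dihedral group of order $2n$, with rotations acting by $1$ and reflections by $(-1)^n$. The rotations contribute $\frac1{2n}\sum_{d|n}\varphi(d)p_d^{n/d}$ to its characteristic, and the reflections contribute $\rho_n$. Subtracting the characteristic in Theorem~\ref{thm: known}(2) proves (3).
\end{proof}

For Theorem~\ref{thm: edge} we use the block decomposition. The \emph{blocks} of a connected graph $G$ are its bridges and its maximal $2$-connected subgraphs. They partition the edges, and their vertex sets form a hypertree $\Tcal(G)$. Conversely, if a $2$-connected graph is placed on each member of a hypertree, then these graphs are the blocks of their union.

A path between two vertices of a block stays in that block. Hence a spanning subgraph of $G$ is connected if and only if its restriction to each block is connected. This has two consequences.
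\begin{itemize}
\item $G$ is $3$-edge-connected if and only if all its blocks are. Such blocks have at least four vertices.
\item A connected spanning subgraph $G'$ has at least as many blocks as $G$, and it has the same number only if $\Tcal(G')=\Tcal(G)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm: edge}]
Let $F^b\subset C_*(\Ecal_n)$ be spanned by the graphs with at least $b$ blocks. By the two observations above, these form a finite decreasing filtration by $\Sigma_n$-invariant subcomplexes, and
\[
F^b/F^{b+1}\cong\bigoplus_{\Tcal}\ \bigotimes_{B\in\Tcal}C_*\bigl(\Ccal^2(B)\cap\Ecal(B)\bigr).
\]
Here $\Tcal$ runs over the hypertrees with $b$ members, all of size at least four. By Corollary~\ref{cor: one block} and~\eqref{eq: three}, the homology of the factor indexed by $B$ is the free abelian group $R(B)$, in degree $2|B|-2$. Counting the edges of the incidence tree shows that $\sum_{B\in\Tcal}(|B|-1)=n-1$. So by the K\"unneth formula, the homology of $F^b/F^{b+1}$ is concentrated in degree
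\[
\sum_{B\in\Tcal}(2|B|-2)=2n-2,
\]
whatever the value of $b$. All connecting homomorphisms therefore vanish. It follows that $\HH_*(\Ecal_n)$ is free and concentrated in degree $2n-2$, and that it has a filtration with associated graded module~\eqref{eq: hypertrees}. Permuting the tensor factors introduces no signs, because they have even degree.

By~\eqref{eq: shift}, the reduced homology of $\Lambda_n^3$ is free and concentrated in degree $2n-4$. The complex contains all graphs with at most three edges, which form the $2$-skeleton of a simplex. So it is simply connected. By the theorems of Hurewicz and Whitehead, it is equivalent to a wedge of spheres of dimension $2n-4$. (The same argument deduces~\eqref{eq: jonsson} from~\eqref{eq: three}.)

The number of spheres is $e_n=\sum_{\Tcal}\prod_{B\in\Tcal}r_{|B|}$. Set $e_1=1$ and $e_2=e_3=0$, and let $y=\sum_{n\ge1} ne_nx^n/n!$ be the generating function for hypertrees with a marked vertex. Such a hypertree consists of the marked vertex and a set of members containing it, with a marked hypertree attached at each of their other vertices. Thus $y=x\exp(t(y))$, where
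\begin{align*}
t(y)=\sum_{j\ge3}r_{j+1}\frac{y^j}{j!}
&=\sum_{j\ge3}\left(\frac12-\frac1j\right)y^j\\
&=\log(1-y)+\frac{y(2-y)}{2(1-y)}.
\end{align*}
Lagrange inversion gives $e_n/(n-1)!=\frac1n[y^{n-1}]\exp(n\,t(y))$, which is the stated formula.
\end{proof}

In the next statement square brackets denote plethysm, and $H=\sum_{j\ge0}h_j$ is the sum of the complete symmetric functions.

\begin{corollary}\label{cor: edge character}
Put $S=\sum_{n\ge4}\ch R_n$ and $S'=\partial S/\partial p_1$. Let $Y$ be the unique series without constant term that satisfies $Y=p_1\,H[S'[Y]]$. Then
\[
p_1+\sum_{n\ge4}\ch\rH_{2n-4}(\Lambda_n^3)=Y+S[Y]-Y\,S'[Y].
\]
\end{corollary}

\begin{proof}
This is the dissymmetry argument of~\cite[Chapter 4]{bll}. Over $\QQ$ the filtration in Theorem~\ref{thm: edge} splits. So the left side is the characteristic of~\eqref{eq: hypertrees}, summed over $n\ge1$. The series $Y$, $S[Y]$ and $Y\,S'[Y]$ are the characteristics of the same sum taken over hypertrees with, respectively, a marked vertex, a marked member, and a marked incidence. The stabilizer of $\Tcal$ acts on the incidence tree without reversing any edge. Since the tree is contractible, the permutation character on its nodes minus that on its edges is the trivial character. Multiply this identity by the character of $\bigotimes_B R(B)$, and induce to $\Sigma_n$.
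\end{proof}

\section{Application: fixed points and orbit spaces}\label{sec: applications}

A subgroup of $\Sigma_n$ can fix an interior point of one of the cells of Theorem~\ref{thm: vertex}(1) only if it preserves the corresponding cycle. This gives the following.

\begin{corollary}
Suppose that $\Gamma\subset\Sigma_n$ is not conjugate to a subgroup of the standard dihedral group of order $2n$. Then the inclusion of fixed point spaces $(\Delta_n^2)^\Gamma\to(\Delta_n^3)^\Gamma$ is a homotopy equivalence.
\end{corollary}

Now let $\nu=(n_1,\ldots,n_k)$ be a sequence of positive integers with sum $n$, and let $\Sigma_\nu=\Sigma_{n_1}\times\cdots\times\Sigma_{n_k}$. Let $W(\nu)$ be the rank of the part of multidegree $\nu$ in the free Lie ring on $k$ generators. Let $\nu^{(i)}$ be obtained from $\nu$ by subtracting one from $n_i$. A \emph{bracelet} of type $\nu$ is an orbit of the dihedral group on the words that contain the letter $i$ exactly $n_i$ times. If $n$ is even, let $N(\nu)$ be the number of such bracelets. If $n$ is odd, let $N(\nu)$ be the number of those whose words are fixed by no reflection.

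\begin{corollary}\label{cor: orbits}
The reduced rational homology of $\Delta_n^3/\Sigma_\nu$ is concentrated in degree $2n-4$, where it has dimension
\[
N(\nu)+W(\nu)-\sum_{i=1}^kW(\nu^{(i)}).
\]
For $\Sigma_\nu=\Sigma_n$ this dimension is $1$ if $n$ is even and $0$ if $n$ is odd.
\end{corollary}

\begin{proof}
The rational homology of the orbit space is given by the coinvariants in the rational homology of $\Delta_n^3$. The dimension of the coinvariants is the coefficient of $x_1^{n_1}\cdots x_k^{n_k}$ in $\ch R_n$. For $\ch\Cyc_n$, this coefficient counts the bracelets on whose stabilizer the inducing character is trivial, so it is $N(\nu)$. For $\ell_n$ it is $W(\nu)$, and for $p_1\ell_{n-1}$ it is $\sum_iW(\nu^{(i)})$. When $k=1$ the terms involving $W$ vanish, and the only word is fixed by every reflection.
\end{proof}

\begin{remark}
The $\Sigma_n$-coinvariants of $C_*(\Ccal_n^3)\otimes\QQ$ are spanned by unlabeled $3$-connected graphs with an ordering of the edges up to sign. They form the $n$-vertex part of the even triconnected graph complex of~\cite{willwacher}, with the differential replaced by edge deletion. This differential is dual to the edge-adding operator of~\cite{kwz}. By Corollary~\ref{cor: orbits}, its homology has one generator for each even $n\ge4$, with $2n-2$ edges.
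\end{remark}

\section{Higher edge-connectivity}\label{sec: higher}

We end by checking that the conclusion of Theorem~\ref{thm: edge} fails for the next two values of $k$.

\begin{proposition}
The reduced rational homology of $\Lambda_7^4$ is nonzero in at least two degrees. The integral homology of $\Lambda_7^5$ has $3$-torsion.
\end{proposition}

\begin{proof}
Let $k$ be $4$ or $5$. In a graph of minimum degree at least $k$, a set of $s$ vertices with $1\le s\le3$ is left by at least $s(k+1-s)\ge k$ edges. So a graph on seven vertices is $k$-edge-connected if and only if its complement has maximum degree at most $6-k$. Thus $\Lambda_7^k$ is Alexander dual to the complex of graphs with this degree bound.

For $k=5$ that is the matching complex on seven vertices. Its first homology group is $\ZZ/3$ by a theorem of Bouc~\cite{bouc}.

For $k=4$ it is the complex $K$ of graphs whose components are paths and cycles. The exponential generating function of such graphs, with each edge weighted by $-1$, is
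\[
(1+x)\exp\Bigl(\sum_{j\ge4}(-1)^{j-1}\frac{j-3}{2j}\,x^j\Bigr).
\]
Hence $\sum_{G\in K}(-1)^{|G|}=7!\,(\frac27-\frac14)=180$.

Now take the rational $\Sigma_7$-coinvariants of the augmented chain complex of $K$. They have a basis of unlabeled graphs in which no automorphism permutes the edges oddly. Write $L_j$ for the path and $Z_j$ for the cycle on $j$ vertices. Omitting isolated vertices, the basis is
\[
\emptyset,\quad L_5,\quad Z_5\amalg L_2;\qquad L_2,\quad L_6,\quad Z_5,\quad L_5\amalg L_2.
\]
The first three graphs have an even number of edges and the last four an odd number, so the signed count is $-1$. The two signed counts have opposite signs, and the coinvariants are a direct summand of the rational chain complex. Therefore $K$ has reduced rational homology in degrees of both parities.
\end{proof}

\end{document}
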